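\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\half}{\tfrac12}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The system size expansion to all orders,\\ and the lifetime of the Linear Noise Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The molecule numbers in a chemical system of large size $\Omega$ are commonly described by a Gaussian distribution centred on the deterministic trajectory. This Linear Noise Approximation is the first term of van Kampen's system size expansion. We prove that the whole expansion is an asymptotic series for the solution of the master equation, in total variation and state by state, for any number of species with smooth positive reaction rates. In the basin of a stable fixed point the error bounds hold for exponentially long times, and for stationary and quasi-stationary distributions. The error of the Gaussian term is then a computable constant times $\Omega^{-1/2}$, up to $O(\Omega^{-1})$; the best previous bound for several species was $O(\Omega^{-1/2}\log\Omega)$. In the basin of a stable limit cycle we show that the approximation fails at times of order exactly $\sqrt{\Omega}$, and we find the limiting error on that timescale. We also show that reading a modified Gaussian at a random time restores an error of $O(\Omega^{-1/2})$ for exponentially long times.
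\end{abstract}

\section{Introduction}

The master equation of a reaction network or a population model can seldom be solved, so one usually works with an approximation for large system size $\Omega$. The system size expansion of van Kampen \cite{vk} writes the vector of molecule numbers as $K=\Omega x+\sqrt\Omega\,\xi$, where $x$ solves the rate equation, and expands the distribution of $\xi$ in powers of $\Omega^{-1/2}$. The leading term is Gaussian and is called the linear noise approximation (LNA). Wallace \cite{w} obtained it by a short formal argument:
\begin{enumerate}
\item Choose a $\tau$-leap \cite{gil}, a time step containing many reactions but little change in their rates.
\item Replace the reaction counts in every leap by Gaussian variables.
\item Linearize the resulting Langevin equation about $x$.
\end{enumerate}
As noted there, the second step loses the higher terms of the expansion. The argument also gives no error bound. It was developed in \cite{wgsp} to explain why the LNA holds for limited times. We would like to know how large the error is, whether the higher terms reduce it, and how long those times are.

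Kurtz \cite{k71,k78} proved the Gaussian limit on bounded time intervals, and Prodhomme \cite{pro} extended the pathwise approximation to long times near a stable fixed point. Corrections to the averages of smooth observables are also known; see for example \cite{gvh}. Total variation distance, which controls the probability of every set of states, is harder because it is sensitive to the lattice. For one species at equilibrium, Socoll and Barbour \cite{sb} proved an $O(\Omega^{-1/2})$ bound and a local limit theorem, and Chazottes, Collet and M\'el\'eard \cite{ccm} proved such a bound for quasi-stationary birth-death processes. For several species the best result we know is the equilibrium bound $O(\Omega^{-1/2}\log\Omega)$ of Barbour, Luczak and Xia \cite{blx}. The approach to that equilibrium is studied in \cite{bbl}, and stationary Wasserstein bounds are given in \cite{gdv}. Thomas and Grima \cite{tg} computed the series for the distribution of one species to all orders, without estimating the remainder.

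For oscillators it is well known that the phase diffuses, so that the distribution spreads along a curve which no single Gaussian can follow \cite{gas,bgm}. Minas and Rand \cite{mr} introduced a phase-corrected LNA for this reason. Giacomin, Poquet and Shapira \cite{gps} proved, for small-noise diffusions, that the phase becomes a Brownian motion with drift. Bressloff and MacLaurin \cite{bm} gave a phase reduction for reaction networks over exponentially long times. These works do not bound the error of the full distribution in total variation.

Here we prove three results. Theorem~\ref{t1} says that $N$ terms of the expansion have total variation error $O(\Omega^{-N/2})$, for every $N$. Together with Corollary~\ref{c1} it removes the logarithm from the bound of \cite{blx} for smooth rates, identifies the leading constant, and supplies all the corrections. Theorem~\ref{t2} gives an explicit Gaussian mixture for an oscillator, with error $O(\Omega^{-1/2})$ for exponentially long times. Theorem~\ref{t3} shows that the ordinary LNA for an oscillator lasts for times $o(\sqrt\Omega)$ and no longer. The derivation has four steps:
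\begin{enumerate}
\item Justify the expansion for smooth observables.
\item Make a single $\tau$-leap from the initial state, with no Gaussian replacement, and use Fourier inversion to justify the expansion for the probabilities at the end of that leap.
\item Substitute the series into the master equation. That equation never increases total variation distance, so later errors are bounded by the accumulated residual.
\item For an oscillator, absorb the terms that grow with time into a random clock.
\end{enumerate}
The first step is the backward equation method familiar from \cite{tt}, the Fourier inversion follows the classical theory of Edgeworth expansions \cite{br}, and the last step adapts the usual removal of secular terms. Because every order is available, we can afford to lose a fixed power of $\Omega$ in an estimate and recover it by taking more terms. This is what keeps the proofs short.

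\section{Derivation for chemical reaction systems}\label{s2}

Let $K(t)$ be a Markov jump process on $\Z^d$, with law $P_t$. While $K/\Omega$ lies in an open set $U$, it has finitely many reaction channels $K\to K+v_j$, with rates $\Omega\, r_j(K/\Omega,1/\Omega)$. Elsewhere its rates are arbitrary. We assume that each $r_j(x,h)$ is $C^\infty$ on $U\times[0,1]$, that $r_j(x,0)>0$ on $U$, and that the $v_j$ generate $\Z^d$ as a group. The first two conditions hold for mass action kinetics with $U$ the positive orthant. The third means that conserved quantities have been eliminated and the coordinates refer to a basis of the reaction lattice. Reactions need not be reversible.

Put
\[
F(x)=\sum_j r_j(x,0)v_j,\qquad J_{il}(x)=\partial_lF_i(x),\qquad B(x)=\sum_j r_j(x,0)v_jv_j^T .
\]
The initial state is deterministic, and $x(t)$ solves $\dot x=F(x)$ with $x(0)=K(0)/\Omega$ in a fixed compact set $\cC\subset U$. We write $F(t)$ for $F(x(t))$, and so on, and $\Phi(t,s)$ for the propagator of $\dot y=J(t)y$. There are three cases.
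\begin{itemize}
\item[(F)] \emph{Finite horizon.} Solutions starting in $\cC$ stay in $U$ up to a fixed time $T$.
\item[(P)] \emph{Fixed point.} They stay in $U$ and converge to a fixed point $x_*\in U$, at which all eigenvalues of $J$ have negative real part.
\item[(O)] \emph{Oscillator.} They stay in $U$ and converge to a nonconstant periodic orbit $\gamma\subset U$, which has $d-1$ Floquet multipliers strictly inside the unit circle.
\end{itemize}
In cases (P) and (O) we take $\cC$ to contain a neighbourhood of the attractor. Throughout, $\eps=\Omega^{-1/2}$, and the results are stated for sufficiently large $\Omega$. The positive constants $C,c,\kappa$ may change from line to line, but do not depend on $\Omega$, $t$ or $x(0)\in\cC$. The norm $\norm{\cdot}$ is that of $\ell^1(\Z^d)$, so total variation distance is $\half\norm{\cdot}$.

\paragraph{The formal series.}
The generator of $\xi=\eps(K-\Omega x)$ is
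\begin{equation}\label{gen}
A^\eps f(\xi)=\eps^{-2}\sum_j r_j(x+\eps\xi,\eps^2)\big[f(\xi+\eps v_j)-f(\xi)\big]-\eps^{-1}F(x)\cdot\nabla f(\xi).
\end{equation}
Its Taylor series is $A_0+\eps A_1+\cdots$, where $A_0=J\xi\cdot\nabla+\half B:\nabla^2$. Let $L^\eps$ and $L_n$ be the adjoint operators. Each $L_n$ is a finite sum of terms $\partial^\alpha\xi^\beta$, with coefficients smooth in $x$, where
\begin{equation}\label{shape}
|\alpha|\ge1,\qquad |\alpha|+|\beta|\le n+2,\qquad |\alpha|+|\beta|\equiv n \pmod 2 .
\end{equation}
The terms of van Kampen's expansion solve
\begin{equation}\label{hier}
(\partial_t-L_0)\Pi_n=\sum_{l=1}^nL_l\Pi_{n-l},\qquad \Pi_0(0)=\delta_0,\qquad \Pi_n(0)=0\quad(n\ge1).
\end{equation}
Thus $\Pi_0=g_{\Sigma(t)}$, the centred Gaussian density whose covariance satisfies
\[
\dot\Sigma=J\Sigma+\Sigma J^T+B,\qquad \Sigma(0)=0 .
\]

To solve for the other terms, represent the function $q(-\nabla)g_\Sigma$ by the polynomial $q(z)$. Its Laplace transform is $q(z)e^{z\cdot\Sigma z/2}$. Hence $-\nabla$ acts on $q$ as multiplication by $z$, the factor $\xi$ acts as $\nabla_z+\Sigma z$, and $\partial_t-L_0$ acts as $\partial_t-z\cdot J\nabla_z$. If $f_n(t,z)$ represents the right side of \eqref{hier}, then
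\begin{equation}\label{qn}
\Pi_n=q_n(t,-\nabla)g_{\Sigma(t)},\qquad q_0=1,\qquad q_n(t,z)=\int_0^tf_n\big(s,\Phi(t,s)^Tz\big)\,ds .
\end{equation}
By \eqref{shape}, $f_n$ has no constant term.

We compare densities with lattice distributions by sampling them:
\[
[\Pi]_y(k)=\eps^d\,\Pi\big(\eps(k-\Omega y)\big),\qquad G(y,S)=[g_S]_y,\qquad p^N_t=\sum_{n<N}\eps^n[\Pi_n(t)]_{x(t)} .
\]
The LNA is $p^1_t=G(x(t),\Sigma(t))$. For $\eps\le1$, comparing sums with integrals gives
\begin{equation}\label{samp}
\norm{[\Pi]_y}\le C\sup_\xi(1+|\xi|)^{d+1}|\Pi|,\qquad
\Big|\norm{[\Pi]_y}-\int|\Pi|\Big|\le C\eps\sup_\xi(1+|\xi|)^{d+1}|\nabla\Pi| .
\end{equation}

\paragraph{Two reductions.}
Call the rates \emph{regular} if they are defined on $\R^d\times[0,1]$, are bounded together with each of their derivatives, and are bounded below by a positive constant. For regular rates and fixed $T,\delta>0$, the exponential martingale inequality and Gronwall's lemma give the standard estimate \cite{dn}
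\begin{equation}\label{ld}
\Prob\Big(\sup_{t\le T}|K(t)/\Omega-x(t)|>\delta\Big)\le Ce^{-c\Omega}.
\end{equation}
Let $\cC^+$ be the closed $\delta$-neighbourhood of the trajectories from $\cC$. For small $\delta$ it is a compact subset of $U$, and in cases (P) and (O) it lies in the basin of attraction. Choose regular rates that agree with the given ones near $\cC^+$ for small $h$. The two processes can be coupled to agree until they leave $\Omega\cC^+$. In case (F) they leave by time $T$ with probability at most $Ce^{-c\Omega}$.

In cases (P) and (O), take $\delta$ so small that $\cC$ contains the $2\delta$-neighbourhood of the attractor. Take $T$ so large that the flow carries $\cC$ into its $\delta$-neighbourhood in time $T$. Applying \eqref{ld} on successive intervals of length $T$, and decreasing $c$, gives
\begin{equation}\label{conf}
\Prob\big(K(t)/\Omega\in\cC^+\text{ for all }t\le e^{c\Omega}\big)\ge1-Ce^{-c\Omega}.
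\end{equation}
In all cases, then, we may work with regular rates at an exponentially small cost. For such rates $B\ge cI$ and $J$ is bounded, so $\Sigma(t)\ge\int_{t-1}^t\Phi B\Phi^Tds\ge cI$ for $t\ge1$.

The second reduction says that a short time is equivalent to a small system. For $0<\tau\le1$, the process $s\mapsto K(\tau s)-K(0)$ is a reaction system with
\begin{equation}\label{scale}
\text{size }\ \Omega\tau\quad\text{and rates}\quad \tilde r_j(y,h)=r_j\big(x(0)+\tau y,\tau h\big).
\end{equation}
These rates are regular with the same bounds. The new fluctuation is $\xi(\tau s)/\sqrt\tau$. Changing variables in \eqref{gen} and \eqref{hier} shows that the new terms are $\tilde\Pi_n(s,\xi)=\tau^{(n+d)/2}\Pi_n(\tau s,\sqrt\tau\xi)$. So the new series at time $1$ is, term by term, the old series at time $\tau$, translated by $K(0)$. Our estimates for times up to $1$ will hold for all $\Omega\ge1$, with constants depending only on the $v_j$ and the bounds on the rates. They therefore apply to \eqref{scale} whenever $\Omega\tau\ge1$.

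\paragraph{Smooth observables.}
Taylor's theorem gives $A^\eps V\le CV$ for $V=(1+|\xi|^2)^m$, so every moment of $\xi(t)$ is bounded for $t\le1$. Define
\[
|f|_{p,m}=\max_{|\alpha|\le p}\sup_\xi(1+|\xi|)^{-m}|\partial^\alpha f|,\qquad
e^N_t(f)=\E f(\xi(t))-\sum_{n<N}\eps^n\int f\,\Pi_n(t).
\]
We claim that, for all $N\ge1$, $m\ge0$ and $t\le1$,
\begin{equation}\label{weak}
|e_t^N(f)|\le C_{N,m}\,\eps^N|f|_{3N,m}.
\end{equation}
Let $f_s$ solve $(\partial_s+A_0)f_s=0$ with $f_t=f$. It is a Gaussian average of translates of $f$, evaluated at $\Phi(t,s)\xi$, so $|f_s|_{p,m}\le C|f|_{p,m}$. Dynkin's formula and \eqref{hier} give
\[
e^N_t(f)=\sum_{l=1}^{N-1}\eps^l\int_0^te_s^{N-l}(A_lf_s)\,ds+\int_0^t\E\Big(A^\eps-\sum_{l<N}\eps^lA_l\Big)f_s(\xi(s))\,ds .
\]
By Taylor's theorem, the function in the last expectation is at most $C\eps^N(1+|\xi|)^{m+N+2}|f|_{N+2,m}$ in absolute value, and $N+2\le3N$. By \eqref{shape}, $|A_lf_s|_{3(N-l),m+l+1}\le C|f|_{3N,m}$ for $l\ge1$. Induction on $N$ proves \eqref{weak}.

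\paragraph{One $\tau$-leap.}
The bound \eqref{weak} says nothing about observables that vary on the scale of the lattice. To control those, take
\[
\tau=\Omega^{-3/4},\qquad M=\Omega\tau=\Omega^{1/4},\qquad\text{so that}\quad \eps M=1/M .
\]
Put $Y(u)=\eps\big(K(u/\Omega)-K(0)\big)$ for $0\le u\le M$. The number of reactions in the leap is dominated by a Poisson variable of mean $CM$, so all moments of $Y(u)$ are bounded. Fix $\theta\in[-\pi,\pi]^d$ and let
\[
\bar r_j(y)=r_j(x(0)+\eps y,\eps^2),\qquad \psi(y)=\sum_j\bar r_j(y)(e^{i\theta\cdot v_j}-1).
\]
Since the $v_j$ generate $\Z^d$, the function $\sum_j(1-\cos\theta\cdot v_j)$ vanishes in the cube only at $\theta=0$, where its Hessian is positive definite. Hence $\operatorname{Re}\psi(0)\le-c|\theta|^2$.

For a function $a$ of polynomial growth, set $m_a(u)=e^{-u\psi(0)}\,\E\big[e^{i\theta\cdot K(u/\Omega)}a(Y(u))\big]$. If the rates were frozen during the leap, $m_1$ would be constant. In general, Dynkin's formula gives
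\[
m_a'=\eps\, m_{Ra},\qquad
Ra(y)=\frac{\psi(y)-\psi(0)}{\eps}\,a(y)+\sum_j\bar r_j(y)e^{i\theta\cdot v_j}\,\frac{a(y+\eps v_j)-a(y)}{\eps}.
\]
By induction, $R^l1$ and each of its derivatives are $O((1+|y|)^l)$, uniformly in $\eps$ and $\theta$. Taylor's formula in $u$ reads
\[
m_1(M)=\sum_{l<n}\frac{(\eps M)^l}{l!}\,m_{R^l1}(0)+\eps^n\int_0^M\frac{(M-u)^{n-1}}{(n-1)!}\,m_{R^n1}(u)\,du .
\]
Multiplying by $e^{M\psi(0)}$, and using $|e^{(M-u)\psi(0)}|\le1$, we find for every $n$ that
\begin{equation}\label{leap}
\big|\E e^{i\theta\cdot K(\tau)}\big|\le C_n\big(e^{-cM|\theta|^2}+M^{-n}\big).
\end{equation}

Now let $\eta=M^{-1/2}=\Omega^{-1/8}$, the small parameter of the system \eqref{scale}. Let $\phi(\lambda)$ be the characteristic function of $\eta(K(\tau)-\Omega x(\tau))$, and let $\phi_N(\lambda)$ be the Fourier transform of $\sum_{n<N}\eta^n\tilde\Pi_n(1)$. Fourier inversion, on the lattice for $P_\tau$ and on $\R^d$ for $p^N_\tau$, gives
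\[
\sup_k|P_\tau(k)-p^N_\tau(k)|\le\eta^d\int_{\R^d}\big|\phi(\lambda)\mathbf 1\{\eta\lambda\in[-\pi,\pi]^d\}-\phi_N(\lambda)\big|\,d\lambda .
\]
By \eqref{weak} for the system \eqref{scale}, $|\phi-\phi_N|\le C\eta^N(1+|\lambda|)^{3N}$. So the region $|\lambda|\le\eta^{-1/(3N+d)}$ contributes $O(\eta^{N-1})$ to the integral. The rest is smaller than any power of $\eta$, by \eqref{leap} with $\theta=\eta\lambda$ and the Gaussian decay of $\phi_N$. The supremum is therefore $O(\eta^{N-1+d})$.

There are $O(\eta^{-2d})$ states with $|k-\Omega x(\tau)|\le\eta^{-2}$. Outside this set, the masses of $P_\tau$ and $|p^N_\tau|$ are smaller than any power of $\eta$, by the moment bounds for \eqref{scale} and by Gaussian decay. Thus
\begin{equation}\label{start}
\norm{P_\tau-p_\tau^N}\le C_N\,\eta^{N-1-d}.
\end{equation}

\paragraph{Later times.}
Write the master equation as $\partial_tP_t=\cM P_t$. The operator $\cM$ is bounded on $\ell^1$ and $e^{t\cM}$ is a contraction. So any continuously differentiable curve $p_t$ in $\ell^1$ satisfies
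\begin{equation}\label{duh}
\norm{P_t-p_t}\le\norm{P_s-p_s}+\int_s^t\norm{(\cM-\partial_u)p_u}\,du\qquad(s\le t).
\end{equation}
The definition of $L^\eps$ gives the exact identity
\begin{equation}\label{exact}
(\cM-\partial_t)[\Pi(t)]_{x(t)}=\big[(L^\eps-\partial_t)\Pi(t)\big]_{x(t)} .
\end{equation}

In case (F), the functions $\Pi_n(t)$ are bounded in Schwartz space for $1\le t\le T$. In case (P) this holds for all $t\ge1$. Indeed $J(t)\to J(x_*)$ exponentially, so $|\Phi(t,s)|\le Ce^{-\kappa(t-s)}$. Both $\Sigma$ and, inductively, the coefficients of $q_n$ solve linear differential equations whose matrices and sources converge exponentially. The limiting matrices are stable, since their eigenvalues are nonempty sums of eigenvalues of $J(x_*)$. Hence $\Sigma(t)$ and $q_n(t)$ converge exponentially to limits independent of $x(0)$. These limits define $\Pi_n(\infty)$ and $p^N_\infty$.

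Substitute the truncated series into \eqref{exact}. All terms of order less than $\eps^N$ cancel by \eqref{hier}. Taylor's theorem and \eqref{samp} then bound the residual by $C\eps^N$ for $t\ge1$. For $1/\Omega\le t\le1$, the same bound for the rescaled system \eqref{scale} gives $Ct^{-1}(\Omega t)^{-N/2}$. Starting \eqref{duh} from \eqref{start}, with $N'$ terms, we obtain
\[
\norm{P_t-p_t^{N'}}\le C\big(\eta^{N'-1-d}+\eta^{N'}+t\,\eps^{N'}\big)\qquad(t\ge1).
\]
Given $N$, choose $N'$ so large that this is $O(\eps^N)$ for $t\le\Omega^2$. The terms with $N\le n<N'$ are themselves $O(\eps^N)$ by \eqref{samp}, so we may discard them. Therefore $\norm{P_t-p^N_t}\le C\eps^N$ for $1\le t\le T$ in case (F), and for $1\le t\le\Omega^2$ in case (P). Rescaling the result at time $1$ gives the bound $C(\Omega t)^{-N/2}$ for $1/\Omega\le t\le1$. By the first reduction, these bounds hold for the original process.

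In case (P) with $\Omega^2\le t\le e^{c\Omega}$, condition on $K(t-\Omega^2)$. By \eqref{conf} it lies in $\Omega\cC^+$ except with exponentially small probability. The bound just proved, with $\cC^+$ in place of $\cC$, shows that from each such state the law after time $\Omega^2$ is $p^N_\infty+O(\eps^N)$. The same is then true of $P_t$. It is also true of $p_t^N$, by exponential convergence.

Two consequences follow from having every $N$. Taking $N+d$ terms, and discarding the last $d$ in the supremum norm, bounds the individual probabilities. Taking $N=2$, and using the second part of \eqref{samp} (after rescaling if $t<1$), gives the leading error of the LNA. We have proved the following.

\begin{theorem}\label{t1}
Let $1/\Omega\le t\le T$ in case (F), or $1/\Omega\le t\le e^{c\Omega}$ in case (P), and put $\eps_t=(\Omega\min(t,1))^{-1/2}$. For every $N\ge1$,
\[
\norm{P_t-p^N_t}\le C_N\,\eps_t^N,\qquad \sup_k|P_t(k)-p^N_t(k)|\le C_N\,\eps_t^{N+d}.
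\]
In particular,
\begin{equation}\label{sharp}
\norm{P_t-G(x(t),\Sigma(t))}=\frac1{\sqrt\Omega}\int|\Pi_1(t,\xi)|\,d\xi+O(\eps_t^2).
\end{equation}
\end{theorem}

Equilibrium needs no further assumption on the dynamics away from $x_*$. Let $\nu$ be a stationary distribution, or a quasi-stationary distribution for absorption outside $\Omega U$, with $\nu(\Omega\cC)>0$. Let $\mu$ be $\nu$ conditioned on $\Omega\cC$, and let $\nu_t,\mu_t$ be the laws at time $t=\Omega^2$ of the process started from $\nu,\mu$. On $\Omega\cC$ we have $\nu_t\le\nu$, and hence $\mu_t\le\nu_t/\nu(\Omega\cC)\le\mu$. It follows that $\norm{\mu-\mu_t}$ is twice the mass of $\mu_t$ outside $\Omega\cC$. But $\mu_t=p^N_\infty+O(\eps^N)$, and $|p_\infty^N|$ has exponentially small mass there. This proves the next statement.

\begin{corollary}\label{c1}
In case (P), every such $\nu$ satisfies $\norm{\nu(\,\cdot\mid\Omega\cC)-p^N_\infty}\le C_N\Omega^{-N/2}$ for all $N$. Consequently the pointwise bound and \eqref{sharp} hold for $\nu(\,\cdot\mid\Omega\cC)$, with $t=\infty$.
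\end{corollary}

In a multistable system this describes each well separately. Removing the conditioning changes $\nu$ by $2(1-\nu(\Omega\cC))$ in norm. For the process restricted to a small ball about $\Omega x_*$, as considered in \cite{blx,bbl}, this change is exponentially small by the concentration bound in the main theorem of \cite{bbl}. The discrete normal distribution of \cite{blx} integrates the Gaussian over unit cubes, and differs from $G$ by $O(\eps^2)$ by the midpoint rule. So \eqref{sharp} applies to it too.

\section{Derivation for oscillating systems}

We now assume (O), and let $T_0$ be the period of $\gamma$. We use the following standard fact \cite{guck,hps}. There is a smooth asymptotic phase $\Theta$ on the basin, with values in $\R/T_0\Z$ and with $F\cdot\nabla\Theta=1$, such that $x(t)-\gamma(t+\Theta(x(0)))$ and its derivative with respect to $x(0)$ decay exponentially, uniformly on compact sets. Writing $w(s)=\nabla\Theta(x(s))$, this gives
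\begin{equation}\label{split}
\Phi(t,s)=F(t)w(s)^T+\Psi(t,s),\qquad|\Psi(t,s)|\le Ce^{-\kappa(t-s)} .
\end{equation}
Also $\dot F=JF$, so $\Phi(t,s)F(s)=F(t)$. With $F_h=\sum_j\partial_hr_j(x,0)v_j$, define the phase diffusion and drift constants
\begin{equation}\label{Db}
D=\frac1{T_0}\int_0^{T_0}(\nabla\Theta\cdot B\nabla\Theta)(\gamma(s))\,ds>0,\qquad
b=\frac1{T_0}\int_0^{T_0}\big(\half B:\nabla^2\Theta+F_h\cdot\nabla\Theta\big)(\gamma(s))\,ds .
\end{equation}

\paragraph{Removing the growing terms.}
Call a smooth function $f(s)$ \emph{asymptotically periodic} if each of its derivatives, including $f$ itself, is bounded and changes by an exponentially small amount under $s\mapsto s+T_0$, uniformly in $x(0)$. This class contains the smooth functions of $x(s)$, and is closed under sums, products and differentiation. Each member is exponentially close to a periodic function, whose mean we call $\langle f\rangle$. The integral of $f-\langle f\rangle$ is again in the class.

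Let $f(s,z)$ be a homogeneous polynomial of degree $m\ge1$ in $z$, with asymptotically periodic coefficients. We claim that
\begin{equation}\label{cell}
\partial_sq-z\cdot J\nabla_zq=f(s,z)-a\,(F\cdot z)^m,\qquad a=\big\langle f(s,w(s))\big\rangle,
\end{equation}
started from $q=0$ at a fixed time $s_1$, has a solution with asymptotically periodic coefficients. As in \eqref{qn},
\[
q(t,z)=\int_{s_1}^t\big[f(s,\Phi(t,s)^Tz)-a(F(t)\cdot z)^m\big]ds .
\]
Insert \eqref{split}. The terms without $\Psi$ give $(F(t)\cdot z)^m\int_{s_1}^t[f(s,w(s))-a]\,ds$, which is in the class. The other terms in the integrand have coefficients $O(e^{-\kappa(t-s)})$. When $s$ and $t$ are both increased by $T_0$, they change by $O(e^{C(t-s)-\kappa s})$, by Gronwall's lemma and $|x(s+T_0)-x(s)|\le Ce^{-\kappa s}$. A weighted geometric mean of these two bounds shows that the change is $O(e^{-\kappa't})$ for some $\kappa'>0$. So $q$ is bounded and $q(t+T_0)-q(t)$ decays exponentially. Equation \eqref{cell} gives the same for its derivatives, proving the claim.

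Taking $f=z\cdot Bz$ and $s_1=0$ shows that, for any constant $s_0$, the matrix
\begin{equation}\label{S}
S(s)=\Sigma(s)-D(s-s_0)F(s)F(s)^T
\end{equation}
is asymptotically periodic. It satisfies
\begin{equation}\label{Seq}
\dot S=JS+SJ^T+B-DFF^T .
\end{equation}
To make $S$ positive definite, write $z=\alpha w+z'$ with $\alpha=F\cdot z$, so that $F\cdot z'=0$. For $s\ge1$ we have $z'\cdot Sz'=z'\cdot\Sigma z'\ge c|z'|^2$. Hence
\[
z\cdot Sz\ge c|z'|^2-C|\alpha||z'|+(Ds_0-C)\alpha^2,
\]
with $c,C$ independent of $s_0$. We fix $s_0\ge3$ so large that $cI\le S(s)\le CI$ for all $s\ge1$.

We need two facts about Gaussians whose covariances lie in this range. By \eqref{samp},
\begin{equation}\label{lip}
\norm{G(y,S)-G(y',S')}\le C\big(|y-y'|/\eps+|S-S'|\big).
\end{equation}
If $Z$ is a standard normal variable and $v\ge0$, then convolution gives exactly
\begin{equation}\label{conv}
\E\, G(y+\eps\sqrt v\,ZF,\,S)=G(y,\,S+vFF^T).
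\end{equation}

\paragraph{An expansion with bounded coefficients.}
Let $\Lambda=-F\cdot\nabla+\eps\partial_s$, so that $\eps\partial_s[H(s)]_{x(s)}=[\Lambda H(s)]_{x(s)}$. For $s\ge1$ we construct $H=\sum_{n=0}^4\eps^nQ_n(s,-\nabla)g_{S(s)}$, and finitely many constants $a_{n,m}$, such that
\begin{equation}\label{inter}
(L^\eps-\partial_s)H=\sum_{n=0}^4\sum_{m\ge1}a_{n,m}\,\eps^n\Lambda^mH+O(\eps^5).
\end{equation}
At order zero take $Q_0=1$, $a_{0,2}=D/2$, and all other $a_{0,m}=0$. The equation is then \eqref{Seq}. At order $n\ge1$, use the polynomial representation of Section~\ref{s2} with $S$ in place of $\Sigma$. By \eqref{Seq}, the operator $\partial_s-L_0+\half D(F\cdot\nabla)^2$ acts as $\partial_s-z\cdot J\nabla_z$. The equation becomes
\[
\partial_sQ_n-z\cdot J\nabla_zQ_n=\tilde f_n-\sum_ma_{n,m}(F\cdot z)^m ,
\]
where the polynomial $\tilde f_n$ is determined by the lower orders.

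Inductively, $\tilde f_n$ has asymptotically periodic coefficients. It has the parity of $n$, because under $(\eps,z)\mapsto(-\eps,-z)$ the operator $L^\eps$ is even and $\Lambda$ is odd. It has no constant term: the constant term is the integral over $\xi$, and $\int L^\eps H=0$, $\int\Lambda^mH=(\eps\partial_s)^m\int H$, while the lower orders have total integral $1$. We solve for each homogeneous part by \eqref{cell}. The solution $Q_n$ inherits these three properties, the $a_{n,m}$ are bounded uniformly in $x(0)$, and
\begin{equation}\label{par}
a_{n,m}=0\quad\text{unless } m\equiv n\pmod2 .
\end{equation}
All coefficients and their derivatives are bounded, so the remainder in \eqref{inter} is $O(\eps^5)$ in Schwartz space, uniformly in $s\ge1$.

One more constant must be identified. The linear part of $\tilde f_1$ is $z\cdot(\half\nabla^2F:S+F_h-\half DJF)$, the last term coming from $\Lambda^2$. Let $X=\nabla^2\Theta(x(s))$. Differentiating $F\cdot\nabla\Theta=1$ once and twice gives $XF=-J^Tw$ and $\dot X+XJ+J^TX+w\cdot\nabla^2F=0$. With \eqref{Seq}, these imply
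\[
\frac{d}{ds}(X:S)=X:B-w\cdot(\nabla^2F:S)+D\,w\cdot JF .
\]
The left side has mean zero. So the formula for $a$ in \eqref{cell} gives $a_{1,1}=\langle\half X:B+w\cdot F_h\rangle=b$.

\paragraph{A random clock.}
Let $\chi$ be a smooth function equal to $0$ for $s\le1$ and to $1$ for $s\ge2$, and put $\Gamma_s=\chi(s)[H(s)]_{x(s)}$. By \eqref{exact} and \eqref{inter},
\begin{equation}\label{clock}
\cM\Gamma_s=\Big[(1+b\eps^2)\partial_s+\half D\eps^2\partial_s^2\Big]\Gamma_s+{\sum}'a_{n,m}\eps^n(\eps\partial_s)^m\Gamma_s+O\big(\eps^5+\mathbf 1_{[1,2]}(s)\big)
\end{equation}
in $\ell^1$, where the primed sum omits $(n,m)=(0,2)$ and $(1,1)$. The operator in square brackets generates a Brownian motion with drift. For $t'=t-s_0\ge1$ we therefore define
\begin{equation}\label{sigma}
\sigma_t=t+\frac{b\,t'}{\Omega}+\sqrt{\frac{Dt'}{\Omega}}\;Z,\qquad W_t=\E\,G\big(x(\sigma_t),S(\sigma_t)\big).
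\end{equation}
In $W_t$, values of $\sigma_t$ below $1$ are replaced by $1$. This convention and the cutoff $\chi$ have negligible effect, since $\Prob(\sigma_t\le2)\le e^{-c\Omega t}$.

Let $u_t(s)$ be the density of $\sigma_t$, and let $p_t=\int u_t(s)\Gamma_s\,ds$. Then $\norm{p_t-W_t}\le C\eps$, because the $Q_n$ are bounded. Integrate \eqref{clock} against $u_t$. The term in square brackets gives $\partial_tp_t$. In the primed sum, integrate by parts and use $\int|(\eps\partial_s)^mu_t|\,ds=C_m\,t'^{-m/2}$. By \eqref{par} that sum has $m\ge3$ when $n=1$, and $m\ge2$ when $n=2$. Hence
\[
\norm{(\cM-\partial_t)p_t}\le C\big(\eps\,t'^{-3/2}+\eps^2t'^{-1}+\eps^3t'^{-1/2}+\eps^5\big).
\]
The integral of this over $1\le t'\le\Omega^2=\eps^{-4}$ is $O(\eps)$. At $t'=1$, a Taylor expansion of $x(\sigma_t)$ with \eqref{lip} and \eqref{conv} gives
\[
W_t=G(x(t),S(t)+DFF^T)+O(\eps)=G(x(t),\Sigma(t))+O(\eps),
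\]
which is $P_t+O(\eps)$ by case (F) of Theorem~\ref{t1}. So \eqref{duh} yields $\norm{P_t-W_t}\le C\eps$ for $s_0+1\le t\le\Omega^2$.

For $t\ge\Omega^2$ the phase is forgotten. The density of $\sigma_t$ modulo $T_0$ differs from the uniform density by at most $T_0\int|\partial_su_t|\,ds=O(\eps)$ in $L^1$. Also $\sigma_t\ge\Omega^2/2$ except with exponentially small probability. By asymptotic periodicity and \eqref{lip},
\begin{equation}\label{ring}
W_t=\overline W+O(\eps),\qquad\overline W=\frac1{T_0}\int_0^{T_0}G\big(\gamma(s),S_\gamma(s)\big)\,ds,
\end{equation}
where $S_\gamma$ is the periodic solution of \eqref{Seq} along $\gamma$ to which $S$ converges.

The matrix $S_\gamma$ may depend on $x(0)$, but $\overline W$ does so only to order $\eps$. To see this, note that the difference $\Delta$ of two such solutions is periodic and satisfies $\Delta(s)=\Phi(s,0)\Delta(0)\Phi(s,0)^T$ along $\gamma$. Letting $s\to\infty$ in \eqref{split} shows that $\Delta=vFF^T$ for a bounded constant $v$, and we may order the two solutions so that $v\ge0$. By \eqref{lip} and \eqref{conv},
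\[
G\big(\gamma(s),S_\gamma(s)+vFF^T\big)=\E\,G\big(\gamma(s+\eps\sqrt vZ),S_\gamma(s+\eps\sqrt vZ)\big)+O(\eps),
\]
and the random shift disappears on averaging over a period.

We can now condition on $K(t-\Omega^2)$ and use \eqref{conf}, as in Section~\ref{s2}, to get $P_t=\overline W+O(\eps)$ for $\Omega^2\le t\le e^{c\Omega}$. The proof of Corollary~\ref{c1} also applies, with $\overline W$ in place of $p^N_\infty$. This establishes our second result.

\begin{theorem}\label{t2}
In case (O), the Gaussian mixture $W_t$ defined by \eqref{Db}, \eqref{S} and \eqref{sigma} satisfies
\[
\norm{P_t-W_t}\le\frac C{\sqrt\Omega}\qquad\text{for all }\ s_0+1\le t\le e^{c\Omega}.
\]
Moreover $\norm{\nu(\,\cdot\mid\Omega\cC)-\overline W}\le C/\sqrt\Omega$ for every stationary or quasi-stationary distribution $\nu$ with $\nu(\Omega\cC)>0$.
\end{theorem}

\paragraph{When the ordinary approximation fails.}
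Fix $\ell>0$ and let $s_0+1\le t\le\ell\sqrt\Omega$. Put $\zeta=\eps\sqrt{Dt'}\,Z$. By \eqref{S} and \eqref{conv}, the ordinary LNA is also a mixture:
\[
G(x(t),\Sigma(t))=\E\,G\big(x(t)+\zeta F(t),\,S(t)\big).
\]
Its centres lie on the tangent line, whereas those of $W_t$ lie on the trajectory. By \eqref{lip}, the two mixtures differ by at most
\[
C\,\E\Big[\big(\eps^2t+(\sigma_t-t)^2\big)/\eps+|\sigma_t-t|\Big]\le C\eps t .
\]
With Theorem~\ref{t2}, and Theorem~\ref{t1} for $1\le t\le s_0+1$, this bounds the error of the LNA by $C\eps t$.

To find the limiting error, define the bounded function
\begin{equation}\label{rho}
\rho(t)=\max\big\{z\cdot J(t)F(t)\;:\;z\cdot F(t)=0,\ z\cdot\Sigma(t)z=1\big\}.
\end{equation}
This is the transverse acceleration of the trajectory, measured in transverse standard deviations. It is unchanged if $\Sigma$ is replaced by $S$. For $t\le\Omega^{1/4}$ both the error and $\eps t$ tend to zero, so suppose $t\ge\Omega^{1/4}$. Then
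\[
x(\sigma_t)=x(t)+(\zeta+b\eps^2t)F+\half\eps^2DtZ^2JF+O\big(\eps^{3/2}(1+|Z|^3)\big),
\]
and $S(\sigma_t)=S(t)+O(\eps^{1/2}(1+|Z|))$. By \eqref{lip}, dropping both remainders changes $W_t$ by $O(\eps^{1/2})$.

We are left with two mixtures of translates of $g_{S(t)}$. Their distance on the lattice differs from their $L^1$ distance in $\xi$ by $O(\eps)$. This is because the oscillations of a translate of $g_{S(t)}$ over the cells of side $\eps$, multiplied by $\eps^d$, sum to $O(\eps)$ wherever it is centred. Choose linear coordinates for $\xi$ in which $S(t)=I$, the vector $F$ points along the first axis, and $JF$ has second component $\rho$ and no later ones. Let $Y_1,Y_2,Z$ be independent standard normal variables. The two mixtures are then the laws of
\[
(\omega Z+Y_1,\;Y_2)\qquad\text{and}\qquad(\omega Z+Y_1+c_1+c_2Z^2,\;Y_2+\half aZ^2),
\]
each followed by $d-2$ independent standard normal coordinates. Here $a=\eps tD\rho(t)$, $c_1$ and $c_2$ are bounded, while $\omega\ge c\sqrt t\to\infty$.

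Write the second pair as $(\omega Z',\,Y'+\half aZ'^2)$, where
\[
Z'=Z+(Y_1+c_1+c_2Z^2)/\omega,\qquad Y'=Y_2+\half a(Z^2-Z'^2).
\]
For fixed $Y_1$, the map $(Z,Y_2)\mapsto(Z',Y')$ tends to the identity in $C^1$ on compact sets, uniformly in the bounded parameters. By a change of variables and dominated convergence, $(Z',Y')$ tends to a standard normal pair in total variation. The first pair is the special case $a=c_1=c_2=0$. Up to $o(1)$, we therefore need the distance between $(Z,Y_2)$ and $(Z,Y_2+\half aZ^2)$. Given $Z$, these are unit normal variables with means $\half aZ^2$ apart, so their total variation distance is $\Prob(|Y_2|\le aZ^2/4\mid Z)$.

Finally, a closed orbit is curved somewhere, so $\rho(t)\ge c$ at some time in every sufficiently late period. Thus the error does not tend to zero on any time interval $[1,c\sqrt\Omega\,]$. We arrive at the following.

\begin{theorem}\label{t3}
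In case (O), for each $\ell>0$ and uniformly for $1\le t\le\ell\sqrt\Omega$, the total variation error of the LNA is $O(t/\sqrt\Omega)$, and
\[
\half\norm{P_t-G(x(t),\Sigma(t))}=\Prob\Big(|Y|\le\frac{D\rho(t)\,t}{4\sqrt\Omega}\,Z^2\Big)+o(1)\qquad(\Omega\to\infty),
\]
where $Y$ and $Z$ are independent standard normal variables. The error tends to zero uniformly on $[1,T_\Omega]$ if and only if $T_\Omega=o(\sqrt\Omega)$.
\end{theorem}

\section{Derivation for birth-death processes}

The constants are easy to write down when the transitions are $K\to K\pm e_i$, with rates $\Omega r_i^\pm(K/\Omega)$. The lattice condition is automatic, $F_i=r_i^+-r_i^-$, and $B$ is diagonal with entries $B_i=r_i^++r_i^-$. Expanding \eqref{gen} to first order gives the source in \eqref{qn} as
\[
f_1(z)=\frac12\sum_i\Big[z_i\big(\nabla^2F_i:\Sigma+\Sigma z\cdot\nabla^2F_i\,\Sigma z\big)+z_i^2\,\nabla B_i\cdot\Sigma z+\tfrac13F_iz_i^3\Big].
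\]
At a fixed point the last term vanishes, and $q_1$ is found from the linear algebraic equation $-z\cdot J\nabla_zq_1=f_1$. The error of the LNA is of exact order $\Omega^{-1/2}$ unless $f_1$ is identically zero, in which case it is $O(\Omega^{-1})$.

For one species, $\Sigma=B/(2|J|)$ and $q_1=\mu_1z+\mu_3z^3/6$, where
\[
\mu_1=\frac{F''\Sigma}{2|J|},\qquad\mu_3=\frac{F''\Sigma^2+B'\Sigma}{|J|},
\]
in agreement with the formal coefficients of \cite{tg}. The total variation error at equilibrium is
\[
\frac1{2\sqrt\Omega}\;\E\left|\frac{\mu_1Z}{\Sigma^{1/2}}+\frac{\mu_3(Z^3-3Z)}{6\,\Sigma^{3/2}}\right|+O(\Omega^{-1}).
\]
As a check, $r^+=\lambda$ and $r^-=x$ give $\mu_1=0$ and $\mu_3=\Sigma=\lambda$, as they must for a Poisson distribution. The leading error is then $(1+4e^{-3/2})/(6\sqrt{2\pi\lambda\Omega})$.

For an oscillating example, take polar coordinates $(\varrho,\varphi)$ about a point well inside the positive quadrant, and let $F$ be the vector field
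\[
\dot\varrho=\half\lambda\varrho\,(1-\varrho^2/\varrho_0^2),\qquad\dot\varphi=\omega_0 .
\]
Set $r_i^\pm=\half(\beta\pm F_i)$, with $\beta$ large enough that the rates are positive near the cycle. Then $B=\beta I$ and $\Theta=\varphi/\omega_0$, so $D=\beta/(\omega_0\varrho_0)^2$ and $b=0$. On the cycle the radial variance tends to $\beta/(2\lambda)$ and the acceleration is $\omega_0^2\varrho_0$. Hence $D\rho(t)\to\sqrt{2\lambda\beta}/\varrho_0$, and the LNA fails on the timescale $\varrho_0\sqrt{\Omega/(2\lambda\beta)}$. Stronger attraction to the cycle makes it fail sooner, because the tangent line leaves a thinner ring more quickly.

\section{Discussion}

The derivation in \cite{w} rests on the existence of a suitable leap time, and leaves open what is gained from higher orders. Under our assumptions the leap is needed only once, and the condition that remains is $\Omega t\gg1$: many reactions must have occurred. Each further term then improves the error bound by a factor $(\Omega\min(t,1))^{-1/2}$. The lifetime of the approximation is set by the attractor. It is exponential in $\Omega$ at a stable fixed point. On a limit cycle it is of order $\sqrt\Omega$, much shorter than the time of order $\Omega$ needed to lose the phase, and one extra normal variable in the time argument makes it exponential again.

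The results have limits. The series is asymptotic, and we do not claim that it converges for fixed $\Omega$. The errors are absolute, so they give no relative accuracy for exponentially rare events. We assume more smoothness than \cite{blx} and, unlike that work, do not track the dependence of the constants on $d$. Positivity of the rates excludes mass action systems in which a reactant starts at zero concentration. For oscillators, only the leading term has been justified uniformly in time.

\begin{thebibliography}{99}\small
\bibitem{bbl} A.~D. Barbour, G.~Brightwell and M.~Luczak. Convergence to equilibrium for density dependent Markov jump processes. arXiv:2505.12926, 2025.
\bibitem{blx} A.~D. Barbour, M.~J. Luczak and A.~Xia. Multivariate approximation in total variation, I: equilibrium distributions of Markov jump processes; II: discrete normal approximation. \emph{Ann. Probab.} 46, 2018. arXiv:1512.07400 and 1612.07519.
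\bibitem{br} R.~N. Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{bgm} R.~P. Boland, T.~Galla and A.~J. McKane. How limit cycles and quasi-cycles are related in systems with intrinsic noise. \emph{J. Stat. Mech.}, P09001, 2008.
\bibitem{bm} P.~C. Bressloff and J.~N. MacLaurin. Phase reduction of stochastic biochemical oscillators. arXiv:1810.07851, 2018.
\bibitem{ccm} J.-R. Chazottes, P.~Collet and S.~M\'el\'eard. Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem{dn} R.~W.~R. Darling and J.~R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surveys} 5, 2008.
\bibitem{gas} P.~Gaspard. The correlation time of mesoscopic chemical clocks. \emph{J. Chem. Phys.} 117, 2002.
\bibitem{gvh} N.~Gast and B.~Van Houdt. A refined mean field approximation. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1, 2017.
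\bibitem{gps} G.~Giacomin, C.~Poquet and A.~Shapira. Small noise and long time phase diffusion in stochastic limit cycle oscillators. arXiv:1512.04436, 2015.
\bibitem{gil} D.~T. Gillespie. Approximate accelerated stochastic simulation of chemically reacting systems. \emph{J. Chem. Phys.} 115, 2001.
\bibitem{gdv} T.~W. Grunberg and D.~Del Vecchio. A Stein's method approach to the linear noise approximation for stationary distributions of chemical reaction networks. arXiv:2309.07386, 2023.
\bibitem{guck} J.~Guckenheimer. Isochrons and phaseless sets. \emph{J. Math. Biol.} 1, 1975.
\bibitem{hps} M.~W. Hirsch, C.~C. Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.
\bibitem{k71} T.~G. Kurtz. Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.} 8, 1971.
\bibitem{k78} T.~G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6, 1978.
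\bibitem{mr} G.~Minas and D.~A. Rand. Long-time analytic approximation of large stochastic oscillators: simulation, analysis and inference. \emph{PLoS Comput. Biol.} 13, 2017.
\bibitem{pro} A.~Prodhomme. Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861, 2020.
\bibitem{sb} S.~N. Socoll and A.~D. Barbour. Translated Poisson approximation to equilibrium distributions of Markov population processes; Local limit approximations for Markov population processes. arXiv:0902.0884 and 0902.0886, 2009.
\bibitem{tt} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 1990.
\bibitem{tg} P.~Thomas and R.~Grima. Approximate probability distributions of the master equation. \emph{Phys. Rev. E} 92, 2015. arXiv:1411.3551.
\bibitem{vk} N.~G. van Kampen. \emph{Stochastic Processes in Physics and Chemistry}. Third edition, Elsevier, 2007.
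\bibitem{w} E.~W.~J. Wallace. A simplified derivation of the Linear Noise Approximation. arXiv preprint, April 2010.
\bibitem{wgsp} E.~W.~J. Wallace, D.~T. Gillespie, K.~R. Sanft and L.~R. Petzold. Linear noise approximation is valid over limited times for any chemical system that is sufficiently large. \emph{IET Syst. Biol.} 6, 2012.
\end{thebibliography}

\end{document}
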